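\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{algo}{Algorithm}{\bfseries}{\rmfamily}
\newcommand{\field}[1]{\par\smallskip\noindent\textbf{\textit{#1}}\ }
\DeclareMathOperator{\lcs}{lcs}

\begin{document}

\title{Simpler subsequence algorithms\\ for compressed strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A text given by a straight-line program of length $\bar m$ can be compared
with an uncompressed pattern of length $n$ without being expanded.
Tiskin showed that time $O(\bar m n^{1.5})$ suffices for the longest common
subsequence (LCS) problem, for its partial semi-local extension, and for local
subsequence recognition. We give a short self-contained proof. It yields the
sharper bounds obtained since then: $O(\bar m n\log n)$ for the LCS problems,
and $O(\bar m n)$ for recognition. The main step replaces the recursive
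multiplication of highest-score matrices by a three-line greedy loop. Its
correctness follows from one counting identity, and requires no structure
theory of these matrices.
\end{abstract}

\section{Introduction}

When a long string is kept in compressed form, one would like the cost of
searching it to depend on the compressed size only. The usual model is the
straight-line program (SLP), which covers the Lempel--Ziv family of methods with
little overhead \cite{Rytter}. For a text given by an SLP of length $\bar m$,
and an explicit pattern of length $n$, C{\'e}gielski et al.\ \cite{CGLM} solved
several local subsequence recognition problems in time $O(\bar m n^2\log n)$.
Tiskin \cite{T07} obtained time $O(\bar m n^{1.5})$, both for these problems and
for the partial semi-local longest common subsequence (LCS) problem, which
includes ordinary LCS.

The two parts of this result have developed differently. For recognition,
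Yamamoto et al.\ \cite{YBIT} found an elementary algorithm running in time
$O(\bar m n)$. The LCS part still rests on two substantial facts: a matrix of
LCS scores is encoded by a permutation, and the $(\min,+)$-product of two such
matrices can be computed quickly on the encodings. Tiskin \cite{T15} and Sakai
\cite{Sakai} reduced the cost of a product to $O(n\log n)$, which gives time
$O(\bar m n\log n)$ for LCS. Tiskin's method splits the permutations, multiplies
the compacted halves recursively, and combines the results by tracing a monotone
path through the product matrix. The most elementary treatment that we know is
due to Gawrychowski, Gorbachev and Kociumaka \cite{GGK}. It keeps the recursion,
and analyses it for general Monge matrices.

In this paper, we obtain both facts from a single short argument. The entries of
the product are chosen greedily from left to right, each as the largest unused
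entry in a prefix of the first factor, and are never revised
(Algorithm~\ref{a-mult}). Correctness is an induction with two cases
(Lemma~\ref{l-mult}). Since the loop constructs an encoding of the product, it
also proves that encodings exist. Thus we need no alignment dags, seaweeds, Monge
inequalities or divide-and-conquer, and no result is quoted in the proofs.
Theorem~\ref{t-main} collects the consequences, which include all the running
times of \cite{T07} for compressed texts.

What we offer as new is the multiplication algorithm and its proof; the time
bounds are known. The encoding is that of \cite{T07,Tbook} in different notation
(see also \cite{ACS}), and the bottom-up pass over the SLP is as in \cite{T07}.
Slack counters and greedy selection are borrowed from the scheduling of unit
jobs and from matching in convex bipartite graphs \cite{Lawler,GT,BGHK}.
Related non-recursive procedures are Gawrychowski's matrix-vector product
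\cite{Gaw}, and the hopping rule of Li et al.\ \cite{Li}, which reaches the
product of two permutations by repeated swaps, with no subquadratic bound
stated. Our treatment of recognition is a condensed form of the approach of
\cite{CGLM,YBIT}, included to make the proof complete.

\section{Subsequence problems on compressed text}
\label{s-problems}

We write $[i:j]=\{i,i+1,\ldots,j\}$. The characters of a string $X$ are
$X[1],\ldots,X[|X|]$. For any integers $i$, $j$, the substring $X(i,j]$ consists
of the characters $X[t]$ with $i<t\le j$ and $1\le t\le |X|$; it may be empty.
We say that $X$ \emph{contains} $Q$, if $Q$ is a subsequence of $X$. The
\emph{LCS score} $\lcs(X,Q)$ is the greatest length of a string contained in both
$X$ and $Q$.

An \emph{SLP} of length $\bar m$ defines $\bar m$ \emph{symbols} in turn, each
by a statement $Z=\alpha$ with $\alpha$ a character, or $Z=XY$ with $X$, $Y$
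earlier symbols. A symbol also denotes the string that it generates. The last
symbol is the \emph{text} $T$, of length $m$. The \emph{pattern} $P$ has length
$n\ge1$ and is given explicitly; in time bounds, $\log n$ means $\log(n+1)$. As
in \cite{T07}, arithmetic on positions and lengths has unit cost. In particular,
we can find the lengths of all symbols in time $O(\bar m)$. Changing every
statement $Z=XY$ to $Z=YX$ gives an SLP for the reversed text.

\begin{definition}
A \emph{window} is a substring of the text together with its position. It is
\emph{minimal}, if it contains $P$ and none of its proper substrings does.
\emph{Global subsequence recognition} asks whether $T$ contains $P$.
\emph{Local subsequence recognition} asks for one of the following, where $w$ is
a given length:
\begin{itemize}
\item the number of minimal windows;
\item the number of minimal windows of length at most $w$;
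\item the number of windows of length exactly $w$ that contain $P$.
\end{itemize}
\end{definition}

These are the problems studied in \cite{CGLM,T07,YBIT}. It matters that $P$ is
explicit: when both strings are compressed, even global recognition is NP-hard
\cite{LL}, and in fact PSPACE-complete \cite{Lohrey}.

\section{Partial semi-local LCS}
\label{s-semilocal}

\begin{definition}[\cite{T07}]
The \emph{partial semi-local LCS problem} asks for an implicit representation of
three families of LCS scores: between $T$ and the substrings of $P$, between the
suffixes of $T$ and the prefixes of $P$, and between the prefixes of $T$ and the
suffixes of $P$.
\end{definition}

Reversing both strings turns the third family into the second, so we concentrate
on the first two. Let $\delta(X,Q)=|Q|-\lcs(X,Q)$. This is the least number of
characters to delete from $Q$ so that $X$ contains the rest. It cannot increase
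when $Q$ is replaced by a substring. A subsequence of $XY$ is a subsequence of
$X$ followed by one of $Y$, hence
\begin{equation}
\label{e-split}
\delta(XY,Q)=\min_{Q=Q'Q''}\bigl(\delta(X,Q')+\delta(Y,Q'')\bigr).
\end{equation}

\begin{definition}
The \emph{deletion matrix} of a string $X$ is
\[
d_X(i,j)=\delta\bigl(X(-i,|X|],\;P(i,j]\bigr),
\qquad i\in\mathbb Z,\quad j\in[0:n].
\]
\end{definition}

A row $i\ge0$ compares the whole of $X$ with substrings of $P$. A row $i\le0$
compares $X$, less its first $-i$ characters, with prefixes of $P$. Thus, for
$0\le i\le j\le n$ and $l\in[0:m]$,
\begin{equation}
\label{e-scores}
\begin{aligned}
&\lcs\bigl(T,P(i,j]\bigr)=j-i-d_T(i,j),\\
&\lcs\bigl(T(l,m],P(0,j]\bigr)=j-d_T(-l,j).
\end{aligned}
\end{equation}

\section{Algorithmic tools}

\subsection{Counting matrices}
\label{s-count}

The \emph{counting matrix} of a sequence $a=(a_1,\ldots,a_n)$ is
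\[
a^\Sigma(i,j)=\bigl|\{t\in[1:j] : a_t>i\}\bigr|,
\qquad i\in\mathbb Z,\quad j\in[0:n].
\]
Its entries can be queried in the standard way. Merge-sort $a$ and keep all the
intermediate sorted blocks, using time and memory $O(n\log n)$. The range
$[1:j]$ is a disjoint union of $O(\log n)$ blocks, and a binary search in each of
them gives $a^\Sigma(i,j)$ in total time $O(\log^2 n)$.

\subsection{Greedy matrix multiplication}

For a set of integers $U$, let $U_{\le j}$ and $U_{>j}$ consist of its elements
that are at most $j$ and greater than $j$, respectively.

\begin{algo}[Greedy multiplication]
\label{a-mult}
\field{Input:} sequences $a$ and $b$, each of $n$ distinct integers not
exceeding $n$.
\field{Output:} a sequence $c$ representing their product, in the sense of
Lemma~\ref{l-mult}.
\field{Description.} We keep two sets $V,S\subseteq[1:n]$, initially empty. At
any moment, the \emph{slack} at $j\in[0:n]$ is
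\[
s(j)=|V_{>j}|-|S_{>j}|.
\]
There are rounds $k=1,\ldots,n$. If $b_k\le0$, round $k$ just sets
$c_k=-\infty$. Otherwise, it makes three steps:
\begin{enumerate}
\item Insert $b_k$ into $V$.
\item Find the least $z$ with $s(z)=0$.
\item Choose $t\in[1:z]\setminus S$ with the largest $a_t$, insert $t$ into $S$,
and set $c_k=a_t$.
\end{enumerate}

These steps are always possible, and between rounds we have $s\ge0$ and
$s(0)=0$. Indeed, assume this before a round. After step~1 we have $s(0)=1$ and
$s(n)=0$, so $z\ge1$ exists, and $s$ is positive on $[0:z-1]$. The inequality
$s(z-1)>s(z)$ means that $z\in V\setminus S$, so step~3 has a candidate. That
step lowers $s(j)$ by one exactly for $j<t\le z$, which keeps $s\ge0$ and
restores $s(0)=0$.

\field{Cost analysis.} Let $e_p=s(p-1)-s(p)$ for $p\in[1:n]$. Inserting $p$ into
$V$ or $S$ changes only $e_p$. Since $s(j)=s(0)-(e_1+\cdots+e_j)$, the index $z$
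is the first one at which the prefix sum of $e$ is largest.

Take a balanced binary tree with leaves $1,\ldots,n$. For its range of leaves,
each node stores the sum $\sigma$ of $e$, the largest nonempty prefix sum $\mu$
with the first index attaining it, and the index $t\notin S$ with the largest
$a_t$, if any. These are found from the two children in constant time, using
$\sigma=\sigma'+\sigma''$ and $\mu=\max(\mu',\sigma'+\mu'')$. An insertion
updates one path to the root. We read $z$ at the root, and find $t$ from
$O(\log n)$ nodes that partition $[1:z]$. The algorithm takes time $O(n\log n)$
and memory $O(n)$.
\end{algo}

\begin{lemma}
\label{l-mult}
For all $i\in\mathbb Z$ and $k\in[0:n]$, the output of Algorithm~\ref{a-mult}
satisfies
\[
c^\Sigma(i,k)=\min_{j\in[0:n]}\bigl(a^\Sigma(i,j)+b^\Sigma(j,k)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $i$, and let $H=\{p\in[1:n] : a_p>i\}$. After $k$ rounds,
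\[
a^\Sigma(i,j)=|H_{\le j}|,\qquad
b^\Sigma(j,k)=|S_{>j}|+s(j),\qquad
c^\Sigma(i,k)=|H\cap S|.
\]
Splitting $H\cap S$ at $j$, we get
\begin{equation}
\label{e-key}
a^\Sigma(i,j)+b^\Sigma(j,k)-c^\Sigma(i,k)
=|(H\setminus S)_{\le j}|+|(S\setminus H)_{>j}|+s(j).
\end{equation}
The three terms on the right are nonnegative. It remains to show that after every
round there is a \emph{witness}, meaning an index at which all three vanish.
Initially, $0$ is a witness. Rounds with $b_k\le0$ do not change the terms. Let
$j$ be a witness before a round that finds $z$ and chooses $t$.

\emph{If $t\in H$, then $j$ remains a witness.} Inserting $t$ into $S$ cannot
increase the first two terms. We have $t>j$, because $t$ was in $H\setminus S$.
So step~3 lowers $s(j)$ by one, while step~1 raised it by at most one. Since
$s\ge0$, we again have $s(j)=0$.

\emph{If $t\notin H$, then $\max(j,z)$ is a witness.} By the choice of $t$, the
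set $(H\setminus S)_{\le z}$ is empty, so the first term vanishes at both $j$
and $z$. The second term vanishes at $\max(j,z)$, because the only new element
of $S$ is $t\le z$. Finally, $b_k\le z$, since step~1 makes $s$ positive on
$[0:b_k-1]$. Neither insertion therefore changes $s$ on $[z:n]$, and so
$s(\max(j,z))=0$.
\qed
\end{proof}

\begin{remark}
The loop is suggested by a matching problem. Join $p\in H$ to $q\in V$ whenever
$p\le q$. Then $H_{\le j}$ and $V_{>j}$ together form a vertex cover, and
$s\ge0$ is Hall's condition for matching $S$ into $V$ by the same rule. Since
step~3 does not refer to $i$, one run serves all rows of the product.
\end{remark}

\subsection{Label sequences}

\begin{definition}
A \emph{label sequence} for a string $X$ is a sequence $a$ of $n$ distinct
integers from $[1-|X|:n]$, such that $d_X=a^\Sigma$.
\end{definition}

The next two lemmas construct such a sequence for every nonempty string.

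\begin{lemma}
\label{l-char}
A label sequence for a single character $\alpha$ exists, and can be computed in
time $O(n)$.
\end{lemma}

\begin{proof}
If $P[t]\ne\alpha$, let $a_t=t$. Otherwise, let $a_t$ be the position of the
previous $\alpha$ in $P$, or $0$ if there is none. These numbers are distinct and
lie in $[0:n]$. For $i<0$, both $a^\Sigma(i,j)$ and $d_\alpha(i,j)$ equal $j$.
For $i\ge0$, both count all the characters of $P(i,j]$ except its first $\alpha$,
if it has one.
\qed
\end{proof}

\begin{lemma}
\label{l-concat}
Given label sequences $a$ for $X$ and $b$ for $Y$, a label sequence for $XY$
exists, and can be computed in time $O(n\log n)$ and memory $O(n)$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{a-mult}, and then set $c_k=b_k-|X|$ for every $k$ with
$b_k\le0$. These entries are distinct and lie in $[1-|XY|:-|X|]$. The other
entries are distinct entries of $a$, so they lie in $[1-|X|:n]$. We check that
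$d_{XY}(i,k)=c^\Sigma(i,k)$.

Let $i\ge-|X|$, and $X'=X(-i,|X|]$. For every $j\in[0:n]$, the string $P(i,k]$ is
a substring of $P(i,j]\,P(j,k]$. By \eqref{e-split},
\[
d_X(i,j)+d_Y(j,k)\ \ge\ \delta\bigl(X'Y,\,P(i,j]\,P(j,k]\bigr)
\ \ge\ d_{XY}(i,k).
\]
Every way of cutting $P(i,k]$ in two arises from some $j$ (take $j=k$ if it is
empty). So, by \eqref{e-split} again, the minimum of the left side is
$d_{XY}(i,k)$. By Lemma~\ref{l-mult}, this minimum is $c^\Sigma(i,k)$, since the
entries that replaced $-\infty$ are at most $i$ and are not counted.

Let $i<-|X|$. All of $X$ is now dropped, so
$d_{XY}(i,k)=d_Y(i+|X|,k)=b^\Sigma(i+|X|,k)$. This equals $c^\Sigma(i,k)$,
because $b_r>i+|X|$ iff $c_r>i$: for $b_r\le0$ by the definition of $c_r$, and
for $b_r\ge1$ because both inequalities hold.
\qed
\end{proof}

For example, let $P=\texttt{xyx}$, $X=\texttt{y}$, $Y=\texttt{x}$.
Lemma~\ref{l-char} gives $a=(1,0,3)$ and $b=(0,2,1)$. As $b_1=0$, we get
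$c_1=-1$. Round~2 finds $z=2$ and chooses $t=1$. Round~3 also finds $z=2$, and
chooses $t=2$. Hence $c=(-1,1,0)$, and
$\lcs(\texttt{yx},P)=3-c^\Sigma(0,3)=2$.

\section{The algorithms}

We can now prove the results of \cite{T07}, with each bound
$O(\bar m n^{1.5})$ replaced by a smaller one.

\begin{theorem}
\label{t-main}
Let a text be given by an SLP of length $\bar m$, and a pattern of length $n$ be
given explicitly.
\begin{enumerate}
\item[(a)] The LCS problem and the partial semi-local LCS problem can be solved
in time $O(\bar m n\log n)$. The output has size $O(n)$, and after $O(n\log n)$
preprocessing yields any individual score in time $O(\log^2 n)$.
\item[(b)] Global subsequence recognition, and all three versions of local
subsequence recognition, can be solved in time $O(\bar m n)$. The windows counted
can be listed in additional time proportional to their number.
\end{enumerate}
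\end{theorem}

The two parts are proved in the next two subsections. The algorithms are
deterministic, and use $O(n)$ memory per SLP statement.

\subsection{LCS and partial semi-local LCS}

\begin{algo}[Partial semi-local LCS]
\label{a-lcs}
\field{Input:} an SLP of length $\bar m$ for $T$; the pattern $P$.
\field{Output:} a label sequence $a$ for $T$; a label sequence $a'$ for the
reversed text, taken with respect to the reversed pattern.
\field{Description.} Process the statements in order, and store a label sequence
for each symbol. Use Lemma~\ref{l-char} for $Z=\alpha$, and Lemma~\ref{l-concat}
for $Z=XY$. Repeat with both strings reversed.
\field{Cost analysis.} There are $2\bar m$ steps, each taking time $O(n\log n)$.
\end{algo}

By \eqref{e-scores}, every required score follows from one entry of the counting
matrix of $a$ or of $a'$, which we query as in Subsection~\ref{s-count}. In
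particular, $\lcs(T,P)$ is the number of nonpositive entries of $a$. This proves
part~(a).

The output is the same object as the partial implicit highest-score matrix of
\cite{T07}. In the coordinates used there, its nonzeros are the points
$(a_t-\frac12,\,t-\frac12)$ and $(n-t+\frac12,\,n-a'_t+\frac12)$ for
$t\in[1:n]$.

\subsection{Global and local subsequence recognition}

Recognition needs only the zero entries of the deletion matrices, and these can
be located directly. Start a counter at an integer $j\le n$, and read a string
$X$ from right to left. When the counter is $q$ and the character read is
$\alpha$, decrement the counter if $q\le0$ or $P[q]=\alpha$. Let $f_X(j)$ be its
final value. By definition,
\[
f_{XY}(j)=f_X\bigl(f_Y(j)\bigr),\qquad f_X(j)=j-|X|\ \text{ for } j\le0.
\]
We can therefore tabulate $f_Z$ on $[0:n]$, for all symbols $Z$, in time
$O(\bar m n)$.

Let $j\in[0:n]$. While positive, the counter matches $P(0,j]$ backwards, placing
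each character as far right as possible. It thus reaches $0$ as soon as the
suffix read contains $P(0,j]$, and afterwards drops by one per character. Hence
$X$ contains $P(0,j]$ iff $f_X(j)\le0$, and in that case the shortest suffix of
$X$ containing $P(0,j]$ has length $|X|+f_X(j)$. In particular, global
recognition is the test $f_T(n)\le0$.

\begin{algo}[Local subsequence recognition]
\label{a-local}
\field{Input:} an SLP of length $\bar m$ for $T$; the pattern $P$; the length $w$,
if required.
\field{Output:} the number of windows of the required kind in $T$.
\field{Description.} Compute the tables $f_Z$, and also the corresponding tables
for the reversed strings. Then count the windows in each symbol in turn. A single
character is checked directly. For $Z=XY$, we add the counts for $X$ and $Y$ to
the number of required windows that \emph{cross}, i.e.\ meet both $X$ and $Y$.

For $u\in[0:|X|]$ and $v\in[0:|Y|]$, let $(u,v)$ denote the window formed by the
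last $u$ characters of $X$ and the first $v$ characters of $Y$. It crosses iff
$u,v\ge1$. For $j\in[0:n]$, the tables give the length $u_j$ of the shortest
suffix of $X$ containing $P(0,j]$, and the length $v_j$ of the shortest prefix of
$Y$ containing $P(j,n]$. Discard each $j$ for which either does not exist. Then
\begin{equation}
\label{e-window}
(u,v)\text{ contains }P\iff u\ge u_j\text{ and }v\ge v_j\text{ for some }j.
\end{equation}
As $j$ grows, $u_j$ never decreases and $v_j$ never increases.

\emph{Minimal windows.} A crossing window $(u,v)$ is minimal iff it contains $P$,
while $(u-1,v)$ and $(u,v-1)$ do not. By \eqref{e-window}, this says that it is a
coordinatewise minimal pair in the list of all $(u_j,v_j)$. Remove repetitions
from the list; they are adjacent. By monotonicity, a pair is now minimal unless
its predecessor has the same $v$, or its successor has the same $u$. Count the
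minimal pairs with $u,v\ge1$. In the bounded version, also require $u+v\le w$.

\emph{Windows of length $w$.} By \eqref{e-window}, the crossing windows
$(u,w-u)$ containing $P$ are given by the values $u$ in the union, over $j$, of
the intervals
\[
\bigl[\,\max(u_j,\,1,\,w-|Y|)\ :\ \min(w-v_j,\,w-1,\,|X|)\,\bigr].
\]
These come sorted by their left ends. One scan merges the nonempty ones into
disjoint intervals, and we add up their sizes.
\field{Cost analysis.} Each statement takes time $O(n)$, for a total of
$O(\bar m n)$.
\end{algo}

To list the windows, store with each symbol its \emph{own} windows: the pairs or
intervals found above, or the single character, if it qualifies. Traverse the
derivation tree of $T$, keeping track of text offsets and omitting symbols with
count zero. A symbol with no own windows and just one child of nonzero count is
bypassed. For this, it stores a pointer and an offset to the first descendant of
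nonzero count that is not bypassed; these are computed bottom-up in time
$O(\bar m)$. Every node visited now reports a window or has two visited children,
and each window is reported once. So the traversal takes time proportional to the
output. This proves part~(b), and completes the proof of Theorem~\ref{t-main}.

\section{Conclusions}

We have derived the results of \cite{T07} from the definition of LCS, one greedy
loop and a binary tree. The only step that is not a direct verification is
Lemma~\ref{l-mult}. When $a$ and $b$ are permutations of $[1:n]$, so is $c$. The
lemma then gives a new proof of the theorem of \cite{T15}, that simple unit-Monge
matrices (the counting matrices of permutations) are closed under the
$(\min,+)$-product and can be multiplied in time $O(n\log n)$.
Algorithm~\ref{a-mult} can therefore be used wherever that product is needed. It
is also online, producing $c_k$ before it reads $b_{k+1}$.

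We have not settled the question, raised in \cite{T07}, of whether LCS on a
compressed text can be computed in time $O(\bar m n)$. For a positive answer, it
would suffice to carry out the rounds of Algorithm~\ref{a-mult} in constant
amortised time.

\end{document}
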